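\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\les}{\leqslant}
\newcommand{\g}{\geqslant}
\newcommand{\lesa}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[A short proof of well-posedness for CSD]{A Short Proof of Well-posedness for the Chern-Simons-Dirac System in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bournaveas, Candy, and Machihara that the Chern-Simons-Dirac system on $\RR^{1+1}$ is locally well-posed in $H^s\times H^r$ for $-\frac12<r\les s\les r+1$. We iterate in a space of absolutely convergent sums of products $g(x-t)h(x+t)$, where both the linear and the bilinear estimates reduce to the Sobolev product rule on the line. Global existence for $s\g0$ is also recovered.
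\end{abstract}

\maketitle

\section{Introduction}

The Chern-Simons form originated in differential geometry \cite{CS}, and later became the basis of a family of gauge theories in two space dimensions \cite{DJT}. Coupling the gauge field to a spinor leads to the Chern-Simons-Dirac system. This article concerns the one-dimensional model introduced by Huh \cite{Huh},
\begin{equation}\label{CSD}\tag{CSD}
\begin{split}
 i\gamma^\mu(\p_\mu-iA_\mu)\psi&=m\psi,\\
 \p_tA_1-\p_xA_0&=\psi^\dagger\gamma^0\psi,\\
 \p_tA_0-\p_xA_1&=0,
\end{split}
\end{equation}
with data $(\psi,A)(0)=(f,a)$. The unknowns are $\psi:\RR^{1+1}\to\CC^2$ and $A=(A_0,A_1):\RR^{1+1}\to\RR^2$. The mass $m$ is real, $(\p_0,\p_1)=(\p_t,\p_x)$, the index $\mu$ is summed over $0,1$, and
$$\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \gamma^1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Two features of (\ref{CSD}) drive its theory. Each quadratic term couples a wave moving to the right with a wave moving to the left, and the charge $\|\psi(t)\|_{L^2}$ is conserved.

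Huh \cite{Huh} proved local well-posedness in $L^2\times L^2$ and global well-posedness in $H^1\times H^1$. Bournaveas, Candy, and Machihara \cite{BCM} extended the local theory to $H^s\times H^r$ with $-\frac12<r\les s\les r+1$, and so came arbitrarily close to the scaling exponent $-\frac12$. The sharpness of this range was later studied by Machihara and Okamoto \cite{MO1,MO2}, and data in $L^p$ by Machihara and Ogawa \cite{MOg}.

The proof in \cite{BCM} uses the product Sobolev spaces $Z^{s,b}_\pm=H^s_{x\mp t}H^b_{x\pm t}$. Such spaces go back to Keel and Tao \cite{KT} and remain in use; see for instance \cite{ZZ}. For $s$ near $-\frac12$ they do not control restrictions to a fixed time. A second family of spaces $Y^{s,b}_\pm$ is therefore added, with linear and bilinear estimates taken from Machihara, Nakanishi, and Tsugawa \cite{MNT}. Uniqueness then requires a further energy inequality on short time intervals.

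Our observation is that this difficulty disappears when the Hilbert tensor product $Z^{s,b}_\pm$ is replaced by the \emph{projective} tensor product, that is, by the space of sums
$$\sum_j g_j(x\mp t)\,h_j(x\pm t),\qquad \sum_j\|g_j\|_{H^s}\|h_j\|_{H^b}<\infty .$$
The estimates can then be checked on a single term. There, multiplying two waves, fixing the time, and integrating along characteristics each amount to multiplying functions of one variable. This gives a new proof of the main theorem of \cite{BCM}.

\begin{theorem}\label{thm - main}
Suppose $-\frac12<r\les s\les r+1$ and $(f,a)\in H^s\times H^r$. For some $T>0$, the system (\ref{CSD}) has a solution $(\psi,A)\in C([-T,T],H^s\times H^r)$ with data $(f,a)$, and the following hold.
\begin{enumerate}
\item Fix $-\frac12<\rho\les\min\{r,0\}$. Then $T$ can be chosen to depend only on $m$, $\rho$, and an upper bound $M$ for $\|f\|_{H^\rho}+\|a\|_{H^\rho}$. On data obeying this bound, the solution map is Lipschitz on bounded subsets of $H^s\times H^r$.
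\item The solution is unique in the subspace of admissible functions, defined in Section \ref{sec local}.
\item If also $(f,a)\in H^{s'}\times H^{r'}$ with $s'\g s$, $r'\g r$, and $r'\les s'\les r'+1$, then $(\psi,A)\in C([-T,T],H^{s'}\times H^{r'})$ for the same $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every solution in the uniqueness class of \cite{BCM} is admissible, so (ii) contains the uniqueness statement proved there. See Remark \ref{rem - Z}.
\end{remark}

The proof needs no space-time Fourier analysis and no estimates from \cite{BCM} or \cite{MNT}. We run one contraction argument, at the regularity $H^\rho\times H^\rho$. All higher regularity is then read off from the equations by means of an integrating factor, with no further smallness assumption. Uniqueness follows from the same contraction, because scaling makes any solution small.

Several ingredients are borrowed. We use the diagonal form of (\ref{CSD}) from \cite{BCM}. The reduction to small, localised data by scaling and finite speed of propagation appears in \cite{KT}; see also \cite{MOg}. The integrating factor underlies Huh's formula for massless solutions \cite{Huh} and the decomposition of Delgado \cite{Delgado} and Candy \cite{Candy}. Projective tensor products are classical \cite{Ryan}, although we do not know of an earlier use of them for this problem.

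For completeness we also recover the global result of \cite{BCM}.

\begin{corollary}\label{cor - global}
If $s\g0$, the solution in Theorem \ref{thm - main} extends to a solution in $C(\RR,H^s\times H^r)$.
\end{corollary}

Section \ref{sec estimates} introduces the spaces and proves the estimates. Section \ref{sec local} treats existence, continuous dependence, and persistence of regularity, and Section \ref{sec uniqueness} treats uniqueness. Corollary \ref{cor - global} is proved in Section \ref{sec global}. The appendix contains proofs of four standard facts about $H^s(\RR)$.

\subsection*{Notation}
We write $a\lesa b$ for $a\les Cb$. The norm of $H^s=H^s(\RR)$ is $\|\jb{\xi}^s\widehat g\|_{L^2}$, where $\jb{\xi}=(1+\xi^2)^{1/2}$ and the Fourier transform is unitary. Set
$$L_\pm=\p_t\pm\p_x,\qquad (g\otimes_\pm h)(t,x)=g(x\mp t)\,h(x\pm t),$$
so that $L_\pm(g\otimes_\pm h)=\pm2\,g\otimes_\pm h'$. The \emph{diamond} with centre $(t_0,x_0)$ and radius $R$ is the set $\{|t-t_0|+|x-x_0|<R\}$. It is a square in the coordinates $x\pm t$. We let
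$$D=\{|t|+|x|<2\}=\{|x-t|<2,\ |x+t|<2\},$$
and fix a real $\chi\in C_0^\infty(\RR)$ with $\chi=1$ on $[-2,2]$. For a cutoff $\theta\in C_0^\infty(\RR)$ and $k\in\ZZ$ we put $\theta_k=\theta(\cdot-k)$.

\section{Estimates}\label{sec estimates}

We rely on the following standard facts, which are proved in the appendix.

\begin{lemma}\label{lem - line}\
\begin{enumerate}
\item If $b>\frac12$ and $|s|\les b$, then $\|gh\|_{H^s}\lesa\|g\|_{H^s}\|h\|_{H^b}$.
\item For each $h\in H^r$ there is $G\in H^{r+1}$ with $G'=h$ on $(-2,2)$ and $\|G\|_{H^{r+1}}\lesa\|h\|_{H^r}$.
\item If $\rho\les0$ and $0<\lambda\les1$, then $\|g(\lambda\,\cdot)\|_{H^\rho}\les\lambda^{\rho-\frac12}\|g\|_{H^\rho}$.
\item If $\theta\in C_0^\infty(\RR)$ and $s\in\RR$, then
$$\sum_{k\in\ZZ}\|\theta_kg\|_{H^s}^2\lesa\|g\|_{H^s}^2,\qquad \Big\|\sum_{k\in\ZZ}\theta_kg_k\Big\|_{H^s}^2\lesa\sum_{k\in\ZZ}\|g_k\|_{H^s}^2 .$$
\end{enumerate}
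\end{lemma}

For an open set $\Omega\subset\RR^{1+1}$, let $W^{s,b}_\pm(\Omega)$ be the space of distributions on $\Omega$ for which the norm
$$\|u\|_{W^{s,b}_\pm(\Omega)}=\inf\Big\{\sum_{j}\|g_j\|_{H^s}\|h_j\|_{H^b}\ :\ u=\sum_{j}g_j\otimes_\pm h_j\ \text{ on }\Omega\Big\}$$
is finite. The sums are countable. Pairing $g\otimes_\pm h$ with a fixed test function gives $O(\|g\|_{H^s}\|h\|_{H^b})$, so the series converge as distributions and the infimum is indeed a norm. The space is complete, since an absolutely summable series of such sums is again such a sum. Finite sums with Schwartz factors are dense. The spaces shrink as $s$ or $b$ increases, they are invariant under complex conjugation, and
$$W^{s,b}_\pm=W^{b,s}_\mp .$$
We drop the sign when the two indices agree.

The product of two distributions will always mean the distributional limit, as $\nu\to0$, of the product of their convolutions with $2\,\eta^\nu\otimes_+\eta^\nu$. Here $\eta^\nu$ is a standard mollifier on $\RR$. This definition is local and does not refer to any choice of indices or series.

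\begin{lemma}\label{lem - product}
If $b>\frac12$ and $|s|,|r|\les b$, then on any open set
\begin{align}
\|uv\|_{W^{s,r}_\pm}&\lesa\|u\|_{W^{s,b}_\pm}\|v\|_{W^{r,b}_\mp},\label{null}\\
\|uv\|_{W^{s,r}_\pm}&\lesa\|u\|_{W^{b,b}}\|v\|_{W^{s,r}_\pm}.\label{module}
\end{align}
\end{lemma}

\begin{proof}
Recall that $W^{r,b}_\mp=W^{b,r}_\pm$. In both cases we write $u=\sum_j g_j\otimes_\pm h_j$ and $v=\sum_k\tilde g_k\otimes_\pm\tilde h_k$, and claim that
$$uv=\sum_{j,k}(g_j\tilde g_k)\otimes_\pm(h_j\tilde h_k).$$
Each product on the right has a factor in $H^b$, so Lemma \ref{lem - line}(i) gives the stated bounds for this series. Mollifying $u$ and $v$ simply mollifies each of the one-variable factors. These converge in their Sobolev spaces with no increase in norm, so the claim follows by dominated convergence.
\end{proof}

We call a distribution on $\Omega$ \emph{time-continuous} if it is the restriction of an element of $C(\RR,H^\sigma)$ for some $\sigma$. Its value at time $t$ is then a well-defined distribution on $\{x:(t,x)\in\Omega\}$.

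\begin{lemma}\label{lem - trace}
If $b>\frac12$ and $|s|\les b$, then each $u\in W^{s,b}_\pm(\Omega)$ is the restriction of some $\tilde u\in C(\RR,H^s)$ with $\sup_t\|\tilde u(t)\|_{H^s}\lesa\|u\|_{W^{s,b}_\pm(\Omega)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem - line}(i), the map $t\mapsto g(\cdot\mp t)h(\cdot\pm t)$ is continuous into $H^s$, with norm $\lesa\|g\|_{H^s}\|h\|_{H^b}$. Now sum over a series for $u$.
\end{proof}

The next lemma plays the role of the energy inequality.

\begin{lemma}\label{lem - transport}
Let $r>-\frac12$, $|s|\les r+1$, $f\in H^s$, and $F\in W^{s,r}_\pm(D)$. The problem
$$L_\pm u=F\ \text{ on } D,\qquad u(0)=f\ \text{ on }(-2,2)$$
has a solution $u=S_\pm(f,F)$ satisfying
$$\|u\|_{W^{s,r+1}_\pm(D)}\lesa\|f\|_{H^s}+\|F\|_{W^{s,r}_\pm(D)} .$$
Moreover, on any diamond centred on $t=0$, a time-continuous solution of $L_\pm u=F$ is determined by $u(0)$.
\end{lemma}

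\begin{proof}
Write $F=\sum_j g_j\otimes_\pm h_j$, and let $G_j$ be the primitive of $h_j$ given by Lemma \ref{lem - line}(ii). Since $\chi(x\pm t)=1$ on $D$,
$$u=f\otimes_\pm\chi\ \pm\ \frac12\sum_j\Big(g_j\otimes_\pm G_j-(g_jG_j)\otimes_\pm\chi\Big)$$
solves the problem. The bound follows from $\|g_jG_j\|_{H^s}\lesa\|g_j\|_{H^s}\|G_j\|_{H^{r+1}}$. Finally, a solution of $L_\pm u=0$ on a diamond depends only on $x\mp t$. If it is time-continuous and vanishes at the central time, it therefore vanishes identically.
\end{proof}

\section{Local Existence}\label{sec local}

As in \cite{BCM}, put $u_\pm=\psi_1\pm\psi_2$ and $A_\pm=A_0\mp A_1$, and define $f_\pm$ and $a_\pm$ in the same way. Then (\ref{CSD}) becomes
\begin{equation}\label{system}
L_\pm u_\pm=iA_\mp u_\pm-imu_\mp,\qquad L_\pm A_\pm=\mp\Re(u_+\overline{u}_-).
\end{equation}
We abbreviate this as $LU=N(U)$, where $U=(u_+,u_-,A_+,A_-)$. The data $U_0=(f_+,f_-,a_+,a_-)$ lie in $\HH^{s,r}=(H^s)^2\times(H^r)^2$. Let $X^{s,r}(\Omega)$ be the Banach space of those $U$ with
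$$u_\pm\in W^{s,r+1}_\pm(\Omega),\qquad A_\pm\in W^{r,r+1}_\pm(\Omega).$$
The components $a_\pm$ and $A_\pm$ are always real. We write $\HH^r=\HH^{r,r}$ and $X^r=X^{r,r}$.

Let $\rho>-\frac12$. Since $W^{\rho,\rho+1}_\pm\subset W^{\rho,\rho}$, the estimate (\ref{null}) shows that $N$ maps $X^\rho$ into $W^{\rho,\rho}$, componentwise, and that
\begin{equation}\label{nonlinear}
\|N(U)-N(V)\|_{W^{\rho,\rho}}\lesa\big(|m|+\|U\|_{X^\rho}+\|V\|_{X^\rho}\big)\|U-V\|_{X^\rho}.
\end{equation}
We say that $U\in C([-T,T],\HH^{s,r})$ is \emph{admissible} if, for some $\rho>-\frac12$, every point of $(-T,T)\times\RR$ has a neighbourhood $\Omega$ with $U\in X^\rho(\Omega)$. The admissible functions form a linear subspace, and for them (\ref{system}) makes sense in distributions.

For $U_0\in\HH^\rho$ and $U\in X^\rho(D)$, let $\Phi_{U_0}(U)\in X^\rho(D)$ be the solution $V$ of $LV=N(U)$, $V(0)=U_0$, given by Lemma \ref{lem - transport}. The heart of the proof is a small data result on $D$.

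\begin{theorem}\label{thm - small}
For each $-\frac12<\rho\les0$ there is $\epsilon>0$ with the following property. If $|m|\les\epsilon$ and $\|U_0\|_{\HH^\rho}\les\epsilon$, then the iterates $\Phi_{U_0}^n(0)$ converge in $X^\rho(D)$ to a solution $U$ of (\ref{system}) on $D$ with data $U_0$. Furthermore, whenever $\rho\les r\les s\les r+1$, the map $U_0\mapsto U$ sends
$$\{U_0\in\HH^{s,r}:\|U_0\|_{\HH^\rho}\les\epsilon\}$$
into $X^{s,r}(D)$, and is Lipschitz on bounded subsets of this set.
\end{theorem}

We first explain how this yields Theorem \ref{thm - main}, apart from uniqueness. If $U$ solves (\ref{system}) with mass $m$, then $\lambda U(\lambda t,\lambda x)$ solves it with mass $\lambda m$. By Lemma \ref{lem - line}(iii), for $\lambda\les1$ the rescaled data have $\HH^\rho$ norm $\lesa\lambda^{\rho+\frac12}M$. After rescaling by some $\lambda=\lambda(m,\rho,M)$, and using Lemma \ref{lem - line}(iv), we may thus assume that
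$$|m|\les\epsilon,\qquad \|\chi_kU_0\|_{\HH^\rho}\les\epsilon\quad\text{for all }k\in\ZZ.$$
It suffices to solve this problem for $|t|\les1$, which gives $T=\lambda$ for the original one.

Let $D_k$ be the translate of $D$ with centre $(0,k)$. Theorem \ref{thm - small} provides a solution $U^k\in X^{s,r}(D_k)$ with data $\chi_kU_0$. A nonempty intersection $D_k\cap D_l$ is a diamond centred on $t=0$, in which both sets of data equal $U_0$. By induction and the last statement of Lemma \ref{lem - transport}, the two sequences of iterates agree on $D_k\cap D_l$. Hence the $U^k$ fit together to form a solution $U$ on $\bigcup_kD_k\supset[-1,1]\times\RR$.

Choose $\varphi\in C_0^\infty((-1,1))$ with $\sum_k\varphi_k=1$. Then $[-1,1]\times\operatorname{supp}\varphi_k\subset D_k$, so for $|t|\les1$ we have $U=\sum_k\varphi_k\tilde U^k$, where $\tilde U^k$ is the extension from Lemma \ref{lem - trace}. Zero data give the zero solution, so the Lipschitz bound in Theorem \ref{thm - small} gives
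$$\sup_t\|\tilde U^k(t)\|_{\HH^{s,r}}\lesa\|U^k\|_{X^{s,r}(D_k)}\lesa\|\chi_kU_0\|_{\HH^{s,r}}.$$
The constants are uniform in $k$, and for $U_0$ in a bounded subset of $\HH^{s,r}$. By Lemma \ref{lem - line}(iv), the series for $U$ converges in $C([-1,1],\HH^{s,r})$. Thus $U$ is an admissible solution with $U(0)=U_0$. The same reasoning applies to the difference of two solutions, and yields
$$\sup_{|t|\les1}\|U(t)-V(t)\|_{\HH^{s,r}}^2\lesa\sum_k\|U^k-V^k\|_{X^{s,r}(D_k)}^2\lesa\sum_k\|\chi_k(U_0-V_0)\|_{\HH^{s,r}}^2\lesa\|U_0-V_0\|_{\HH^{s,r}}^2.$$
This proves existence and (i). Neither $\lambda$ nor $U$ depends on $(s,r)$, so (iii) follows as well.

\begin{proof}[Proof of Theorem \ref{thm - small}]
All space-time norms in this proof are taken over $D$.

\emph{Step 1: contraction.} By Lemma \ref{lem - transport} and (\ref{nonlinear}), there are constants $C\g1$ and $\delta>0$, depending only on $\rho$, such that
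\begin{equation}\label{contraction}
\|\Phi_{U_0}(U)-\Phi_{V_0}(V)\|_{X^\rho}\les C\|U_0-V_0\|_{\HH^\rho}+\tfrac12\|U-V\|_{X^\rho}
\end{equation}
whenever $|m|,\|U\|_{X^\rho},\|V\|_{X^\rho}\les\delta$. Put $\epsilon=\delta/(2C)$. Since $\Phi_0(0)=0$, the map $\Phi_{U_0}$ is a contraction of the closed ball of radius $\delta$ in $X^\rho$. By (\ref{contraction}), its fixed point is a Lipschitz function of $U_0$. This proves the theorem when $s=r=\rho$.

\emph{Step 2: regularity.} We show that if the conclusion holds for a pair $(q,q)$ with $q\g\rho$, then it holds for every $(s,r)$ with $q\les r\les s\les q+1$. This suffices, since we can pass from $(\rho,\rho)$ to $(r,r)$ in finitely many steps of size at most one, and then from $(r,r)$ to $(s,r)$.

So let $U\in X^q$ be the solution with data $U_0\in\HH^{s,r}$, and put $b=q+1$. Then $u_\mp$ and $A_\mp$ belong to $W^{q,b}_\mp=W^{b,q}_\pm$, and Lemma \ref{lem - transport} gives
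$$\phi_\pm:=S_\pm(0,A_\mp)\in W^{b,b}.$$
By (\ref{module}), $W^{b,b}$ is a Banach algebra, and it contains the constants. The power series of the exponential therefore shows that $\phi\mapsto e^{i\phi}$ maps $W^{b,b}$ to itself and is Lipschitz on bounded sets. For $\phi\in W^{b,b}$ and $u\in W^{q,b}_\pm$ we have
$$L_\pm(e^{-i\phi}u)=e^{-i\phi}\big(L_\pm u-i(L_\pm\phi)u\big),\qquad (e^{-i\phi}u)(0)=e^{-i\phi(0)}u(0),\qquad e^{i\phi}(e^{-i\phi}u)=u.$$
Indeed, these identities hold for smooth functions, and they extend by density using Lemmas \ref{lem - product} and \ref{lem - trace}, since $L_\pm\phi\in W^{q,b}_\mp$ and $L_\pm u\in W^{q,q}$. In particular $L_\pm(e^{-i\phi_\pm}u_\pm)=-ime^{-i\phi_\pm}u_\mp$. We now apply Lemma \ref{lem - transport} three times.

First, (\ref{module}) gives $e^{-i\phi_\pm}u_\mp\in W^{b,q}_\pm\subset W^{s,q}_\pm$. Using (\ref{module}) once more,
$$u_\pm=e^{i\phi_\pm}S_\pm\big(f_\pm,\,-ime^{-i\phi_\pm}u_\mp\big)\in W^{s,b}_\pm .$$
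Second, (\ref{null}) now gives $u_+\overline u_-\in W^{s,s}\subset W^{r,r}$, so
$$A_\pm=S_\pm\big(a_\pm,\,\mp\Re(u_+\overline u_-)\big)\in W^{r,r+1}_\pm\subset W^{r,b}_\pm .$$
Third, (\ref{null}) now gives $A_\mp u_\pm\in W^{s,r}_\pm$, while $u_\mp\in W^{b,s}_\pm\subset W^{s,r}_\pm$. Hence
$$u_\pm=S_\pm\big(f_\pm,\,iA_\mp u_\pm-imu_\mp\big)\in W^{s,r+1}_\pm .$$
Thus $U\in X^{s,r}$. These three formulas express $U\in X^{s,r}$ in terms of $(U_0,U)\in\HH^{s,r}\times X^q$ by composing bounded linear maps, bounded bilinear maps, and exponentials. Each of these is Lipschitz on bounded sets, and hence so is $U_0\mapsto U$.
\end{proof}

\section{Uniqueness}\label{sec uniqueness}

It remains to prove part (ii) of Theorem \ref{thm - main}.

\begin{proposition}\label{prop - uniqueness}
Let $T>0$, and let $U$ and $V$ be admissible solutions of (\ref{system}) on $[-T,T]\times\RR$. If $U(0)=V(0)$, then $U=V$.
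\end{proposition}

\begin{proof}
Choose $-\frac12<\rho\les0$ so that both solutions lie in $C([-T,T],\HH^\rho)$ and locally in $X^\rho$. By translation in $x$ and continuity in $t$, it is enough to show that $U=V$ on $D'=\{|t|+|x|<R\}$ for each $R<T$.

Let $E\subset D'$ be a diamond with centre $(t_0,x_0)$ and radius $2\lambda\les2$. Then
$$U^E(t,x)=\lambda U(t_0+\lambda t,x_0+\lambda x)$$
solves (\ref{system}) on $D$ with mass $\lambda m$. Cover $\overline{D'}$ by finitely many open sets $\Omega_i$ with $U\in X^\rho(\Omega_i)$, so that $LU=N(U)\in W^{\rho,\rho}(\Omega_i)$. If $\lambda$ is small enough, every such $E$ lies in one of the $\Omega_i$. Applying Lemma \ref{lem - line}(iii) to $U(t_0)$, and to both factors of each term in a series for $LU$, we obtain
$$\|U^E(0)\|_{\HH^\rho}\lesa\lambda^{\rho+\frac12},\qquad \|LU^E\|_{W^{\rho,\rho}(D)}\lesa\lambda^2\cdot\lambda^{2(\rho-\frac12)}=\lambda^{2\rho+1}.$$
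The constants depend on $U$ and $R$ but not on $E$. By Lemma \ref{lem - transport}, $\|U^E\|_{X^\rho(D)}\lesa\lambda^{\rho+\frac12}$, and the same holds for $V^E$. So there is $\lambda_0>0$ such that (\ref{contraction}) applies to $U^E$ and $V^E$ whenever $\lambda\les\lambda_0$. If $U$ and $V$ agree on the horizontal diagonal of $E$, then $U^E$ and $V^E$ are fixed points of the same map $\Phi$. Hence $U=V$ on $E$.

Now suppose that $U$ and $V$ agree on the section of $D'$ at time $t_0\g0$. A point $(t,x)\in D'$ with $t_0\les t<t_0+2\lambda_0$ lies in the diamond with centre $(t_0,x)$ and radius $\min\{2\lambda_0,R-t_0-|x|\}$. This diamond is contained in $D'$, so $U=V$ near $(t,x)$. In particular, they agree on the section at time $t_0+\lambda_0$. Starting from $t_0=0$, finitely many steps exhaust the upper half of $D'$. The lower half is treated in the same way.
\end{proof}

\begin{remark}\label{rem - Z}
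The following comparison is not needed for Theorem \ref{thm - main}. In \cite{BCM}, uniqueness is proved for solutions such that $u_\pm$ and $A_\pm$ are restrictions of elements of $Z^{s,b}_\pm$ and $Z^{r,b}_\pm$ respectively, with $b>\frac12$. We check that any such solution in $C([-T,T],\HH^{s,r})$ is admissible.

Put $\rho=\min\{r,0\}$, $y=x-t$, and $z=x+t$. Write Schwartz functions $u,v$ as $u=\int g_\zeta(y)e^{i\zeta z}\,d\zeta$ and $v=\int e^{i\mu y}h_\mu(z)\,d\mu$. Then
$$\|u\|_{Z^{\rho,b}_+}^2\approx\int\jb{\zeta}^{2b}\|g_\zeta\|_{H^\rho}^2\,d\zeta,\qquad \|v\|_{Z^{\rho,b}_-}^2\approx\int\jb{\mu}^{2b}\|h_\mu\|_{H^\rho}^2\,d\mu.$$
Splitting at $|\xi+\mu|=|\xi|/2$ shows that $\int\jb{\mu}^{-2b}\jb{\xi+\mu}^{2\rho}d\mu\lesa\jb{\xi}^{2\rho}$, and therefore $\int\jb{\mu}^{-2b}\|e^{i\mu y}g\|_{H^\rho}^2\,d\mu\lesa\|g\|_{H^\rho}^2$. By Cauchy-Schwarz,
$$\|uv\|_{W^{\rho,\rho}}\les\iint\frac{\jb{\zeta}^b}{\jb{\mu}^b}\|e^{i\mu y}g_\zeta\|_{H^\rho}\cdot\frac{\jb{\mu}^b}{\jb{\zeta}^b}\|e^{i\zeta z}h_\mu\|_{H^\rho}\,d\mu\,d\zeta\lesa\|u\|_{Z^{\rho,b}_+}\|v\|_{Z^{\rho,b}_-}.$$
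This extends by density to all $u\in Z^{\rho,b}_+$ and $v\in Z^{\rho,b}_-$. Taking one factor to be a cutoff handles the mass term. Thus $LU=N(U)$ lies locally in $W^{\rho,\rho}$. Lemma \ref{lem - transport}, translated and rescaled to small diamonds, then shows that $U$ lies locally in $X^\rho$.
\end{remark}

\section{Global Existence}\label{sec global}

The argument here is a variant of the one in \cite{BCM}, which builds on \cite{Delgado,Candy}.

\begin{proof}[Proof of Corollary \ref{cor - global}]
Put $\rho=\min\{r,0\}$ and suppose first that the data lie in every $H^n$. By Theorem \ref{thm - main}, the solution is smooth and can be continued as long as its $\HH^\rho$ norm stays bounded. We bound this norm for $t\g0$, the case $t\les0$ being similar.

From (\ref{system}) we have $L_+|u_+|^2+L_-|u_-|^2=0$. Hence $Q=\int(|u_+|^2+|u_-|^2)\,dx$ is constant, and for each $y\in\RR$
$$\frac{d}{dt}\int_{y+t}^\infty\big(|u_+|^2+|u_-|^2\big)\,dx=-2|u_-(t,y+t)|^2 .$$
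It follows that $\int_0^t|u_-(t',y+t')|^2\,dt'\les Q$. Since $A_-$ is real, the integrating factor has modulus one, and integration along characteristics gives
$$|u_+(t,y+t)|\les|f_+(y)|+|m|\sqrt{tQ}.$$
Combining these two bounds with conservation of $Q$, we get $\|u_+u_-\|_{L^2([0,t]\times\RR)}\les(1+|m|t)Q$. The equation for $A_\pm$ then yields
\begin{equation}\label{a priori}
\|A_\pm(t)\|_{H^\rho}\les\|a_\pm\|_{H^\rho}+\sqrt t\,(1+|m|t)\,Q .
\end{equation}
Also $\|u_\pm(t)\|_{H^\rho}^2\les Q$, so smooth solutions are global.

For general $U_0\in\HH^{s,r}$ with $s\g0$, take smooth data $U_0^n\to U_0$ in $\HH^{s,r}$, and fix $T^*>0$. By (\ref{a priori}), the solutions $U^n$ are uniformly bounded in $\HH^\rho$ for $|t|\les T^*$. So Theorem \ref{thm - main} applies with a single time $T$ at every initial time $|t_0|\les T^*$. If $U^n(t_0)$ converges in $\HH^{s,r}$, then by continuous dependence $U^n$ converges in $C([t_0-T,t_0+T],\HH^{s,r})$ to an admissible solution. Taking $t_0=0,\pm T,\pm2T,\dots$ produces a solution on $[-T^*,T^*]$, and $T^*$ was arbitrary.
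\end{proof}

\section*{Appendix - Proof of Lemma \ref{lem - line}}

(i) The case $s=b$ follows from $\jb{\xi}^b\lesa\jb{\xi-\mu}^b+\jb{\mu}^b$, Young's inequality, and the bound $\|\widehat h\|_{L^1}\lesa\|h\|_{H^b}$. Duality gives the case $s=-b$, and interpolation gives the rest.

(ii) Write $h=h_1+h_2$, where $\widehat{h_1}$ is the restriction of $\widehat h$ to $|\xi|>1$. Define $G_1$ by $\widehat{G_1}=\widehat{h_1}/(i\xi)$, so that $\|G_1\|_{H^{r+1}}\lesa\|h\|_{H^r}$. The function $h_2$ and each of its derivatives is bounded pointwise by a constant times $\|h\|_{H^r}$. Hence $G=G_1+\chi\int_0^xh_2$ has the required properties.

(iii) We have $\|g(\lambda\,\cdot)\|_{H^\rho}^2=\lambda^{-1}\int\jb{\lambda\xi}^{2\rho}|\widehat g(\xi)|^2\,d\xi$ and $\jb{\lambda\xi}\g\lambda\jb{\xi}$.

(iv) When $s$ is a nonnegative integer, both bounds follow from the Leibniz rule and the bounded overlap of the supports of the $\theta_k$. The maps $g\mapsto(\theta_kg)_k$ and $(g_k)_k\mapsto\sum_k\theta_kg_k$ are transposes of each other, so both bounds also hold for negative integers. Interpolation gives all real $s$. \qed

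\begin{thebibliography}{99}

\bibitem{BCM} N. Bournaveas, T. Candy, and S. Machihara, \emph{Local and global well-posedness for the Chern-Simons-Dirac system in one dimension}, Differential Integral Equations \textbf{25} (2012), 699--718. arXiv:1110.6345.

\bibitem{Candy} T. Candy, \emph{Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension}, Adv. Differential Equations \textbf{16} (2011), 643--666.

\bibitem{CS} S.-S. Chern and J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. (2) \textbf{99} (1974), 48--69.

\bibitem{Delgado} V. Delgado, \emph{Global solutions of the Cauchy problem for the (classical) coupled Maxwell-Dirac and other nonlinear Dirac equations in one space dimension}, Proc. Amer. Math. Soc. \textbf{69} (1978), 289--296.

\bibitem{DJT} S. Deser, R. Jackiw, and S. Templeton, \emph{Topologically massive gauge theories}, Ann. Physics \textbf{140} (1982), 372--411.

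\bibitem{Huh} H. Huh, \emph{Global solutions and asymptotic behaviors of the Chern-Simons-Dirac equations in $\RR^{1+1}$}, J. Math. Anal. Appl. \textbf{366} (2010), 706--713.

\bibitem{KT} M. Keel and T. Tao, \emph{Local and global well-posedness of wave maps on $\RR^{1+1}$ for rough data}, Internat. Math. Res. Notices (1998), no. 21, 1117--1156.

\bibitem{MNT} S. Machihara, K. Nakanishi, and K. Tsugawa, \emph{Well-posedness for nonlinear Dirac equations in one dimension}, Kyoto J. Math. \textbf{50} (2010), 403--451.

\bibitem{MOg} S. Machihara and T. Ogawa, \emph{Global wellposedness for a one-dimensional Chern-Simons-Dirac system in $L^p$}, Comm. Partial Differential Equations \textbf{42} (2017), 1175--1198. arXiv:1601.07722.

\bibitem{MO1} S. Machihara and M. Okamoto, \emph{Ill-posedness of the Cauchy problem for the Chern-Simons-Dirac system in one dimension}, J. Differential Equations \textbf{258} (2015), 1356--1394.

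\bibitem{MO2} S. Machihara and M. Okamoto, \emph{Sharp well-posedness and ill-posedness for the Chern-Simons-Dirac system in one dimension}, Int. Math. Res. Not. IMRN (2016), no. 6, 1640--1694.

\bibitem{Ryan} R. A. Ryan, \emph{Introduction to tensor products of Banach spaces}, Springer, London, 2002.

\bibitem{ZZ} H. Zhang and J. Zhou, \emph{Almost optimal well-posedness for Chern-Simons gauged $O(3)$ sigma model under the Lorenz gauge}, preprint (2026), arXiv:2607.16792.

\end{thebibliography}

\end{document}
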